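\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\DP}{\negthinspace :\negthinspace}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[On Monoids of Product-One Sequences over Infinite Groups]{On Monoids of Product-One Sequences over Infinite Groups:\\ The Mori Problem and the Realization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and let $\B(G)$ be the monoid of finite unordered sequences over $G$ whose terms, in some order, multiply to the identity. We show that $\B(G)$ is Mori if and only if the center of $G$ has finite index, and that its conductor is non-empty if and only if the commutator subgroup of $G$ is finite. Then we prove that, for every infinite group $G$, every finite non-empty set of integers greater than one is a set of lengths in $\B(G)$. This extends Kainrath's theorem from abelian groups to all groups, and the proof yields explicit bounds for finite groups.
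\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a multiplicatively written group. A sequence over $G$ is a finite multiset of elements of $G$, viewed as an element of the free abelian monoid $\F(G)$. It is a product-one sequence if some ordering of its terms has product $1_G$, and these sequences form a submonoid $\B(G)\subset\F(G)$. For abelian $G$ this is the monoid of zero-sum sequences, which governs the arithmetic of Krull monoids with class group $G$ and prime divisors in all classes (\cite{Ge-HK06}).

Over finite non-abelian groups, $\B(G)$ has been studied in connection with Davenport constants, invariant theory, and factorization theory (\cite{Cz-Do-Ge16,G-G-O-Z22,Oh20,Oh26}). Infinite groups were taken up by Fadinger and Zhong \cite{Fa-Zh23}. They proved that $\B(G)$ is Krull if and only if $G$ is abelian, seminormal if and only if its commutator subgroup $G'$ has at most two elements, and a C-monoid if and only if $G$ is finite (for later work see \cite{Ge-Oh25,Oh-Ya26}). We settle two further problems on infinite groups, one algebraic and one arithmetic. To the best of our knowledge, both were open.

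\smallskip
\noindent
{\bf The Mori Problem.} For which groups $G$ does $\B(G)$ satisfy the ascending chain condition on divisorial ideals?

\smallskip
Krull monoids and C-monoids are Mori, so abelian groups and finite groups have this property. Our model is a theorem of Fabsits, Geroldinger, Reinhart, and Zhong \cite[Theorem 3.4]{F-G-R-Z24}: the monoid of plus-minus weighted zero-sum sequences over an additive abelian group $A$ is Mori if and only if its conductor is non-empty, and this happens if and only if $2A$ is finite. The heart of their proof is an explicit chain of divisorial ideals. A fixed sequence is perturbed by more and more independent elements $e_n$, and two copies of $e_n$ undo the $n$th perturbation but none of the later ones.

In Section~\ref{3} we carry this idea over to arbitrary groups, where B.H.~Neumann's lemma on coverings by cosets takes the place of independence. We find that $\B(G)$ is Mori if and only if the center of $G$ has finite index (Theorem~\ref{3.4}), and that its conductor is non-empty if and only if $G'$ is finite (Theorem~\ref{3.5}). Thus the two properties, equivalent in the plus-minus weighted setting, are different here.

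\smallskip
\noindent
{\bf The Realization Problem.} Let $G$ be an infinite group. Is every finite non-empty subset $L\subset\N_{\ge2}$ a set of lengths in $\B(G)$?

\smallskip
For abelian groups the answer is affirmative by a theorem of Kainrath \cite{Ka99}, who could also prescribe lower bounds for the number of factorizations of each length. Geroldinger and Kainrath \cite{Ge-Ka24} proved the plus-minus weighted analog, and by \cite[Theorem 3.7]{Ge-Sc-Zh17} a given set $L$ is realized over all but finitely many finite abelian groups. These results answer the question whenever the orders of the abelian subgroups of $G$ are unbounded (for sets of lengths over non-abelian groups see \cite[Section 4]{Fa-Zh23}). They give no answer for the remaining infinite groups, among which are the free Burnside groups of large odd exponent and the Tarski monsters (\cite{Ad79,Ol91}).

In Section~\ref{4} we give an affirmative answer for all infinite groups (Theorem~\ref{4.7}). The tool is again a perturbation by independent elements. The proof does not use Kainrath's theorem, and it is effective. For instance, every abelian group of order at least $(2n)^{32n^2}$ realizes all non-empty subsets of $[2,n]$ (Corollary~\ref{4.8}). Other constructions for abelian groups, including one over the integers by Baginski et al., are listed in \cite[Section 1]{Ge-Ka24}, and we claim no priority for the idea of building up a set of lengths step by step in that case. The difficulty in general groups is to find steps that work without commutativity and that create no unwanted relations.

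\section{Prerequisites}\label{2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, $\N_{\ge2}=\N\setminus\{1\}$, and $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Monoids are commutative and cancellative, and our terminology follows \cite{Ge-HK06}.

\smallskip
\noindent
{\bf Ideals and factorizations.} Let $H$ be a monoid with quotient group $\mathsf q(H)$. For $X\subset\mathsf q(H)$ we put $(H\DP X)=\{a\in\mathsf q(H)\colon aX\subset H\}$ and $X_v=(H\DP(H\DP X))$. A subset $I\subset H$ with $I=I_v$ is a {\it divisorial ideal}, and $H$ is {\it Mori} if ascending chains of divisorial ideals become stationary. This is the case if every non-empty $X\subset H$ has a finite subset $E$ with $(H\DP E)=(H\DP X)$, as one sees by taking for $X$ the union of a chain. The {\it complete integral closure} $\widehat H$ consists of all $a\in\mathsf q(H)$ for which there is $c\in H$ with $ca^n\in H$ for all $n\in\N$, and $(H\DP\widehat H)$ is the {\it conductor} of $H$.

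Suppose that $1$ is the only invertible element of $H$. For $a\in H$ and $\ell\in\N_0$, let $\nu_\ell(a)$ be the number of factorizations of $a$ into $\ell$ atoms, counted up to order. Then $\mathsf L(a)=\{\ell\colon\nu_\ell(a)>0\}$ is the {\it set of lengths} of $a$, and $\mathcal L(H)=\{\mathsf L(a)\colon a\in H\}$.

\smallskip
\noindent
{\bf Groups.} Let $G$ be a group. We write $Z(G)$ for its center and $C_G(X)$ for the centralizer of a subset or element $X$. The elements $g$ with $[G\DP C_G(g)]<\infty$ form a normal subgroup, the {\it FC-center}, and $G$ is an {\it FC-group} if it equals its FC-center. A {\it coset} is a left coset of some subgroup. Right cosets, and hence inverses of cosets, are cosets in this sense. We use the following classical theorems.
\begin{itemize}
\item[{\bf (G1)}] (Schur, \cite[10.1.4]{Ro96}) If $Z(G)$ has finite index, then $G'$ is finite.
\item[{\bf (G2)}] (B.H.~Neumann, \cite{Ne54}) If finitely many cosets cover $G$, then those among them which belong to subgroups of finite index already cover $G$.
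\item[{\bf (G3)}] (B.H.~Neumann, \cite{Ne54}) If the conjugacy classes of $G$ are finite and of bounded size, then $G'$ is finite.
\item[{\bf (G4)}] (Shunkov, \cite{Sh72}) A torsion group containing an element of order two with finite centralizer is locally finite.
\end{itemize}

\smallskip
\noindent
{\bf Sequences over groups.} The operation of $\F(G)$ is denoted by $\bdot$, and powers in $\F(G)$ and in its quotient group by $S^{[n]}$. Juxtaposition and ordinary exponents refer to $G$. For $S=g_1\bdot\ldots\bdot g_\ell\in\F(G)$ we denote by $|S|=\ell$ its length, by $\supp(S)$ its set of terms, by $\mathsf v_g(S)$ the multiplicity of $g$ in $S$, and by
\[
\pi(S)=\{g_{\sigma(1)}\cdots g_{\sigma(\ell)}\colon\sigma\text{ is a permutation of }[1,\ell]\}
\]
its {\it set of products}. The trivial sequence has $\pi(S)=\{1_G\}$. A {\it subsequence} of $S$ is a divisor of $S$ in $\F(G)$. We call $S$
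\begin{itemize}
\item {\it squarefree} if its terms are pairwise distinct,
\item {\it product-one} if $1_G\in\pi(S)$, and
\item {\it product-one free} if it has no nontrivial product-one subsequence.
\end{itemize}
The set $\pi(S)$ lies in a single coset of $G'$. We have $\pi(S)\pi(T)\subset\pi(S\bdot T)$, with equality if every term of $S$ commutes with every term of $T$. Cyclic shifts of an ordering lead to conjugate products. Hence, if
\[
\Pi(S)=\{(u,v)\colon u\in\pi(P)\text{ and }v\in\pi(Q)\text{ for some }P,Q\in\F(G)\text{ with }S=P\bdot Q\}\,,
\]
then $\Pi(S)$ is finite and, for all $g,h\in G$,
\begin{equation}\label{split}
g\bdot h\bdot S\in\B(G)\quad\text{if and only if}\quad guhv=1_G\ \text{ for some }(u,v)\in\Pi(S)\,.
\end{equation}
Two sequences $S,S'$ are {\it equivalent} if, for all $W\in\F(G)$, we have $S\bdot W\in\B(G)$ if and only if $S'\bdot W\in\B(G)$. Finally, a product-one sequence over a subgroup $K\subset G$ has the same factorizations in $\B(K)$ as in $\B(G)$.

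\section{Characterizations of the Mori Property and of Non-Empty Conductors}\label{3}

In this section we solve the Mori Problem (Theorem~\ref{3.4}) and compare the answer with the condition for a non-empty conductor (Theorem~\ref{3.5}). The first lemma isolates the mechanism used in \cite[Lemma 3.3 and Theorem 3.4]{F-G-R-Z24}.

\begin{lemma}\label{3.1}
Let $G$ be a group. Suppose that there are sequences $C$, $A_n$, and $T_n$ over $G$ such that, for all $n\in\N$ and all $i\in[1,n]$,
\[
C\bdot T_n\in\B(G)\,,\qquad A_n\bdot T_i\in\B(G)\,,\qquad\text{and}\qquad A_n\bdot T_{n+1}\notin\B(G)\,.
\]
Then $\B(G)$ is not Mori.
\end{lemma}

\begin{proof}
Put $S_n=C\bdot T_n$ and $a_n=A_n\bdot C^{[-1]}$. Then $a_n=(A_n\bdot T_1)\bdot S_1^{[-1]}\in\mathsf q(\B(G))$. This element lies in $(\B(G)\DP\{S_1,\ldots,S_n\})$ but not in $(\B(G)\DP\{S_1,\ldots,S_{n+1}\})$. Hence the divisorial ideals $\{S_1,\ldots,S_n\}_v$ form a strictly ascending chain.
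\end{proof}

\begin{lemma}\label{3.2}
If a group $G$ is not an FC-group, then $\B(G)$ is not Mori.
\end{lemma}

\begin{proof}
Let $N$ be the FC-center of $G$. Choose $\gamma\in G\setminus N$ and $\beta\in G$ with $\beta\gamma\ne\gamma\beta$. We put $\alpha=\beta^{-1}\gamma$ and $c=\alpha\beta\gamma^{-1}$, so that $c\ne1_G$. For $y\in G$, let
\[
T(y)=(\alpha y)\bdot(y^{-1}\beta)\bdot\gamma^{-1}\,.
\]
Since $c\in\pi(T(y))$ and $y\,(y^{-1}\beta)(\alpha y)\,y^{-1}\gamma^{-1}=1_G$, we have
\begin{equation}\label{keys}
c^{-1}\bdot T(y)\in\B(G)\qquad\text{and}\qquad y\bdot y^{-1}\bdot T(y)\in\B(G)\,.
\end{equation}
Call $A\in\F(G)$ {\it admissible} if no pair $(u,v)\in\Pi(A\bdot\gamma^{-1})$ satisfies both $u\in N$ and $\alpha u\beta v=1_G$. The trivial sequence is admissible, because $\gamma^{-1}\notin N$ and $c\ne1_G$.

\begin{enumerate}
\item[{\bf A.}] If $A$ is admissible, then there is $y\in G$ such that $A\bdot T(y)\notin\B(G)$ and $A\bdot y\bdot y^{-1}$ is admissible.
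\end{enumerate}

{\it Proof of {\bf A.}} Call a subset of $G$ {\it negligible} if it is empty, or a coset of a subgroup of infinite index, or a coset not containing $1_G$. By {\bf (G2)}, finitely many negligible sets cannot cover $G$. So it suffices to cover the unsuitable elements $y$ by finitely many negligible sets.

By \eqref{split}, $A\bdot T(y)\in\B(G)$ means that $\alpha yuy^{-1}\beta v=1_G$ for some $(u,v)\in\Pi(A\bdot\gamma^{-1})$. For fixed $(u,v)$, the solutions $y$ form the empty set or a coset of $C_G(u)$. If $u\notin N$, then $C_G(u)$ has infinite index. If $u\in N$, then $y=1_G$ is not a solution, since $A$ is admissible. In both cases the set of solutions is negligible.

For the second condition we need an observation. Let $M$ be a normal subgroup of $G$, and let $w(y)$ be a product of fixed elements of $G$ into which each of the symbols $y$ and $y^{-1}$ is inserted at most once. Then $\{y\in G\colon w(y)\in M\}$ is empty or a coset. Indeed, if no symbol is inserted, then this set is $\emptyset$ or $G$. If one is inserted, then it is a coset of $M$. If both are inserted, then the condition says that $y$ or $y^{-1}$ conjugates one fixed element of $G/M$ to another. In particular, the set is negligible if $w(1_G)\notin M$.

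Now treat $y$ and $y^{-1}$ as symbols. There are finitely many ways to order the terms of $A\bdot\gamma^{-1}\bdot y\bdot y^{-1}$ and to cut the ordering into two parts. Fix one, and let $u(y)$ and $v(y)$ be the products of the two parts. Then $(u(1_G),v(1_G))\in\Pi(A\bdot\gamma^{-1})$, so one of the conditions
\[
u(y)\in N\qquad\text{and}\qquad\alpha u(y)\beta v(y)=1_G
\]
fails for $y=1_G$. By the observation, with $M=N$ or $M=\{1_G\}$, the elements $y$ satisfying both conditions lie in a negligible set.\qed\,({\bf A})

\smallskip
Starting with the trivial sequence $A_0$, we use {\bf A} to find $y_1,y_2,\ldots\in G$ such that $A_n=A_{n-1}\bdot y_n\bdot y_n^{-1}$ is admissible and $A_{n-1}\bdot T(y_n)\notin\B(G)$ for all $n\in\N$. By \eqref{keys}, Lemma~\ref{3.1} applies with $C=c^{-1}$ and $T_n=T(y_n)$.
\end{proof}

\begin{lemma}\label{3.3}
If $G$ is an FC-group whose center has infinite index, then $\B(G)$ is not Mori.
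\end{lemma}

\begin{proof}
For every finite $E\subset G$, the subgroup $C_G(E)$ has finite index. It is not abelian, since otherwise $C_G(E)\cap C_G(\Theta)$, where $\Theta$ is a transversal of $C_G(E)$, would be a central subgroup of finite index. Thus we can recursively choose $g_n,h_n\in G$, for $n\in\N_0$, such that
\[
c_n=g_nh_ng_n^{-1}h_n^{-1}\ne1_G
\]
and any two of the subgroups $K_n=\langle g_n,h_n\rangle$ with distinct indices centralize each other. We distinguish two cases.

\smallskip
\noindent
CASE 1: The set $\{c_n\colon n\in\N_0\}$ is finite.

After passing to an infinite set of indices, we may assume that $c_n=c_0$ for all $n$. Let $C$ be the trivial sequence and, for $n\in\N$, let
\[
T_n=h_n\bdot h_n^{-1}\qquad\text{and}\qquad A_n=c_0^{-1}\bdot g_1\bdot g_1^{-1}\bdot\ldots\bdot g_n\bdot g_n^{-1}\,.
\]
For $i\in[1,n]$, the relation $c_0^{-1}g_ih_ig_i^{-1}h_i^{-1}=1_G$ shows that $A_n\bdot T_i\in\B(G)$. The terms of $A_n\bdot T_{n+1}$ commute pairwise and have product $c_0^{-1}\ne1_G$. So Lemma~\ref{3.1} applies.

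\smallskip
\noindent
CASE 2: The set $\{c_n\colon n\in\N_0\}$ is infinite.

For $n\in\N$, let
\[
Y_n=g_n\bdot h_n\bdot(g_nh_n)^{-1}\qquad\text{and}\qquad T_n=(g_0g_n)\bdot(h_0h_n)\bdot(g_0h_0h_ng_n)^{-1}\,.
\]
Up to cyclic shifts, three terms have two orderings. For $Y_n$ they give the products $1_G$ and $c_n^{-1}$, and for $T_n$ they give $c_n$ and $c_0^{-1}$. All other products are conjugates of these, by elements of $K_n$ and of $K_0K_n$ respectively. Hence
\begin{equation}\label{products}
\pi(Y_n)\cap C_G(K_n)\subset\{1_G,c_n^{-1}\}\qquad\text{and}\qquad\pi(T_n)\cap C_G(K_0K_n)\subset\{c_n,c_0^{-1}\}\,.
\end{equation}
Put $A_n=Y_1\bdot\ldots\bdot Y_n$, with $A_0$ trivial. By discarding suitable positive indices and renumbering, we can achieve that
\begin{equation}\label{avoid}
c_0\notin\pi(A_n)\qquad\text{and}\qquad c_{n+1}^{-1}\notin\pi(A_n)\qquad\text{for all }n\in\N_0\,.
\end{equation}
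Indeed, suppose that $c_0\notin\pi(A_n)$, which is true for $n=0$. Choose the next index, renumbered as $n+1$, such that $c_{n+1}^{-1}$ lies outside the finite set $\pi(A_n)\cup\pi(A_n)^{-1}c_0$. If $c_0\in\pi(A_{n+1})$, then $c_0=ab$ with $a\in\pi(A_n)$ and $b\in\pi(Y_{n+1})$. Then $b=a^{-1}c_0$ centralizes $K_{n+1}$, so $b\in\{1_G,c_{n+1}^{-1}\}$ by \eqref{products}, and both possibilities have been excluded.

Let $C=c_0$. Then $C\bdot T_n\in\B(G)$. For $i\in[1,n]$ we have $c_i^{-1}\in\pi(A_n)$ and $c_i\in\pi(T_i)$, whence $A_n\bdot T_i\in\B(G)$. Assume that $A_n\bdot T_{n+1}\in\B(G)$. Since the terms of $A_n$ centralize $K_0K_{n+1}$, there is $a\in\pi(A_n)$ with $a^{-1}\in\pi(T_{n+1})\cap C_G(K_0K_{n+1})$. By \eqref{products} we get $a\in\{c_{n+1}^{-1},c_0\}$, contradicting \eqref{avoid}. So Lemma~\ref{3.1} applies.
\end{proof}

The implication (c) $\Longrightarrow$ (b) below is a variant, relative to the center, of the fact that $\B(G)$ is a C-monoid for finite $G$ (\cite[Theorem 3.2]{Cz-Do-Ge16}).

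\begin{theorem}\label{3.4}
For every group $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\B(G)$ is a Mori monoid.
\item[(b)] For every $g\in G$, the sequences $S$ with $\pi(S)\subset gG'$ fall into finitely many equivalence classes.
\item[(c)] $Z(G)$ has finite index in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (c) Combine Lemmas~\ref{3.2} and~\ref{3.3}.

\smallskip
(c) $\Longrightarrow$ (b) Let $\Theta$ be a transversal of $Z(G)$ and let $n=|\Theta|$. Then $\theta^n\in Z(G)$ for all $\theta\in\Theta$, and $G'$ is finite by {\bf (G1)}. For $j\in[1,|G'|]$, the set $\{Y\in\F(\Theta)\colon|\pi(Y)|\ge j\}$ is closed under taking multiples, and by Dickson's Lemma it has only finitely many elements that are minimal for divisibility. Let $M$ bound all multiplicities in these minimal elements, for all $j$. If $Y\in\F(\Theta)$ and $\mathsf v_\theta(Y)\ge M$, then every minimal element dividing $Y\bdot\theta^{[n]}$ divides $Y$. Thus $|\pi(Y\bdot\theta^{[n]})|\le|\pi(Y)|$, and therefore
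\begin{equation}\label{stable}
\pi(Y\bdot\theta^{[n]})=\theta^n\pi(Y)\qquad\text{whenever }\mathsf v_\theta(Y)\ge M\,.
\end{equation}
For $S=(z_1\theta_1)\bdot\ldots\bdot(z_\ell\theta_\ell)$ with $z_i\in Z(G)$ and $\theta_i\in\Theta$, put $\zeta(S)=z_1\cdots z_\ell$ and $\tau(S)=\theta_1\bdot\ldots\bdot\theta_\ell$. Then $\pi(S)=\zeta(S)\pi(\tau(S))$. From $\tau(S)$ we remove blocks $\theta^{[n]}$ as long as some $\theta$ has multiplicity at least $M+n$. Let $Y$ be the remaining sequence, and let $z\in Z(G)$ be the product of $\zeta(S)$ and of the elements $\theta^n$, one for each removed block. By \eqref{stable},
\[
\pi(S\bdot W)=z\,\zeta(W)\,\pi(Y\bdot\tau(W))\qquad\text{for all }W\in\F(G)\,.
\]
Hence the pair $(Y,z)$ determines the class of $S$. There are finitely many possibilities for $Y$. Once $Y$ is fixed, the condition $z\pi(Y)=\pi(S)\subset gG'$ confines $z$ to a coset of the finite group $G'$.

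\smallskip
(b) $\Longrightarrow$ (a) Let $X\subset\B(G)$ be non-empty and let $D$ be the greatest common divisor of $X$ in $\F(G)$. Since a sequence has only finitely many subsequences, $D$ is the greatest common divisor of a finite subset $E\subset X$. The sets $\pi(S\bdot D^{[-1]})$, for $S\in X$, lie in one coset of $G'$. By (b), we can enlarge $E$ to a finite subset of $X$ such that, for each $S\in X$, there is $S'\in E$ for which $S\bdot D^{[-1]}$ and $S'\bdot D^{[-1]}$ are equivalent.

Let $a\in(\B(G)\DP E)$. Comparing multiplicities, we see that $a\bdot D\in\F(G)$. With $S$ and $S'$ as above, $(a\bdot D)\bdot(S'\bdot D^{[-1]})=a\bdot S'\in\B(G)$ implies that $a\bdot S\in\B(G)$. Thus $(\B(G)\DP E)=(\B(G)\DP X)$.
\end{proof}

\begin{theorem}\label{3.5}
For every group $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\big(\B(G)\DP\widehat{\B(G)}\big)\ne\emptyset$.
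\item[(b)] $G'$ is finite.
\end{enumerate}
In particular, if $\B(G)$ is Mori, then its conductor is non-empty.
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b) Let $C$ be an element of the conductor, so that $C\in\B(G)$. Let $g,x\in G$ and $P=(xgx^{-1})\bdot g^{-1}$. For all $n\in\N_0$ we have $x^{-1}(xgx^{-1})^nxg^{-n}=1_G$, whence $x\bdot x^{-1}\bdot P^{[n]}\in\B(G)$. It follows that $P\in\widehat{\B(G)}$, and so $C\bdot P\in\B(G)$. By \eqref{split}, $xgx^{-1}=v^{-1}gu^{-1}$ for some $(u,v)\in\Pi(C)$. Thus every conjugacy class has at most $|\Pi(C)|$ elements, and $G'$ is finite by {\bf (G3)}.

\smallskip
(b) $\Longrightarrow$ (a) Every $g\in G'$ is a product of commutators. So $g\in\pi(C_g)$ for a suitable product $C_g\in\B(G)$ of sequences of the form $x\bdot y\bdot x^{-1}\bdot y^{-1}$. The product $C$ of all $C_g$ satisfies $\pi(C)=G'$. Let $S\in\widehat{\B(G)}$. Then $S\in\F(G)$, because $\F(G)$ is completely integrally closed, and $\pi(S)\subset G'$, because $S\in\mathsf q(\B(G))$. Hence $C\bdot S\in\B(G)$.

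\smallskip
The last assertion follows from Theorem~\ref{3.4} and {\bf (G1)}.
\end{proof}

\begin{remark}\label{3.6}
Let $G$ be the central product of infinitely many quaternion groups of order $8$. Then $G'=Z(G)$ has order two. So $\B(G)$ has non-empty conductor, but it is not Mori. By \cite[Section 3]{Fa-Zh23}, it is moreover seminormal and its complete integral closure is Krull.

On the other hand, let $G$ be the generalized dihedral group over an additive abelian group $A$. Then $G'=2A$, and $\{a\in A\colon 2a=0\}$ is a central subgroup of index $2|2A|$. So both theorems lead to the condition that $2A$ is finite, which is the condition found in \cite[Theorem 3.4]{F-G-R-Z24} for plus-minus weighted zero-sum sequences over $A$.
\end{remark}

\section{On the Realization Problem}\label{4}

In this section we solve the Realization Problem (Theorem~\ref{4.7}). We use two operations on sequences. The first raises the length of every factorization by one (Lemma~\ref{4.2}), and the second adds a factorization of length two (Lemma~\ref{4.3}). Both require elements that satisfy no avoidable linear or quadratic equation, and we begin by making this precise.

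Let $G$ be a group, $E\subset G$ a finite subset, and $k,\lambda\in\N$. A {\it word} is a finite string, not necessarily reduced, whose letters are symbols $X_1^{\pm1},\ldots,X_k^{\pm1}$ or elements of $E\cup E^{-1}$. Its value at $\boldsymbol x=(x_1,\ldots,x_k)\in G^k$ is denoted by $w(\boldsymbol x)$. An {\it occurrence} of $X_j$ is a letter $X_j$ or $X_j^{-1}$. We call $\boldsymbol x$ {\it $(E,\lambda)$-generic} if the following holds.
\begin{itemize}
\item[] If $w$ is a word of length at most $\lambda$ with $w(\boldsymbol x)=1_G$, and if $X_j$ occurs in $w$ once or twice, then $w=p\,X_j^{\varepsilon}\,u\,X_j^{-\varepsilon}\,r$ with $\varepsilon\in\{1,-1\}$ and with words $p,u,r$ such that $u(\boldsymbol x)\in Z(G)$.
\end{itemize}
In this situation, deleting the two occurrences of $X_j$ does not change the value of $w$ at $\boldsymbol x$.

For $q\in\N$, we say that $G$ is {\it $q$-spread} if there is a finite non-empty set $Y\subset G$ such that each of the equations
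\begin{equation}\label{equations}
x=v\,,\qquad xux=v\,,\qquad xu'x^{-1}=v\qquad\big(u,v\in G,\ u'\in G\setminus Z(G)\big)
\end{equation}
has at most $|Y|/q$ solutions $x\in Y$.

\begin{lemma}\label{4.1}
If $G$ is $q$-spread and $q>k(2k+2|E|+1)^\lambda$, then there is an $(E,\lambda)$-generic tuple in $G^k$.
\end{lemma}

\begin{proof}
There are at most $k(2k+2|E|+1)^\lambda$ pairs $(w,j)$ to consider. Fix one of them, and fix all coordinates of $\boldsymbol x\in Y^k$ except $x_j$. The values of $x_j$ for which $(w,j)$ violates the definition satisfy a single equation of the form \eqref{equations}. For this, note that $x^{-1}ux^{-1}=v$ is equivalent to $xu^{-1}x=v^{-1}$, and that $x^{-1}u'x=v$ is equivalent to $xvx^{-1}=u'$, which has no solution if $v$ is central. So each pair excludes at most $|Y|^k/q$ tuples, and some tuple remains.
\end{proof}

Let $S\in\B(G)$ be squarefree. A {\it decomposition} of $S$ is a partition of $S$ into nontrivial product-one subsequences, called its {\it blocks}. The factorizations of $S$ are the decompositions without a proper refinement. For $k\in\N_0$, we say that $S$ is {\it $k$-marked} if $1_G\notin\supp(S)$ and there are distinct terms $g_1,\ldots,g_k$ of $S$, the {\it marks}, with the following properties.
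\begin{itemize}
\item[{\bf (M1)}] $S=U_1\bdot\ldots\bdot U_k$ with $U_j\in\B(G)$ and $g_j\in\supp(U_j)$ for all $j\in[1,k]$.
\item[{\bf (M2)}] The unmarked part $R=S\bdot(g_1\bdot\ldots\bdot g_k)^{[-1]}$ is product-one free.
\end{itemize}
The trivial sequence is $0$-marked.

\begin{lemma}\label{4.2}
Let $S$ be $k$-marked and let $x\in G$ be $(\supp(S),|S|+2)$-generic. Then $S'=S\bdot x\bdot x^{-1}$ is $(k+1)$-marked, and the factorizations of $S'$ are obtained from those of $S$ by adjoining the atom $x\bdot x^{-1}$.
\end{lemma}

\begin{proof}
Genericity, applied to the words $X_1$, $X_1X_1$, and $X_1^{\pm1}g^{-1}$ with $g\in\supp(S)$, shows that $x\ne1_G$ and that $S'$ is squarefree. It also shows that a product-one subsequence of $S'$ contains both or neither of $x$ and $x^{-1}$, and that in the first case it remains product-one when these two terms are deleted. This proves the claim on factorizations. Taking $x$ as an additional mark, we obtain {\bf (M1)} and {\bf (M2)}.
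\end{proof}

\begin{lemma}\label{4.3}
Let $k\ge2$, let $S$ be $k$-marked, and suppose that $G^k$ contains a $(\supp(S),|S|+4k)$-generic tuple. Then there is a $k$-marked sequence $S'$ with $|S'|=|S|+k$ such that
\[
\nu_2(S')=\nu_2(S)+1\qquad\text{and}\qquad\nu_\ell(S')=\nu_\ell(S)\ \text{ for all }\ell\ne2\,.
\]
\end{lemma}

\begin{proof}
Let $g_j$, $U_j$, and $R$ be as in {\bf (M1)} and {\bf (M2)}, and let $(x_1,\ldots,x_k)$ be the generic tuple. Reading indices modulo $k$, we put
\[
y_j=x_j^{-1}x_{j+1}\,,\qquad z_j=x_{j+1}^{-1}x_jg_j\,,\qquad\text{and}\qquad S'=R\bdot y_1\bdot z_1\bdot\ldots\bdot y_k\bdot z_k\,.
\]
Then $y_jz_j=g_j$ and $y_1\cdots y_k=1_G$. We regard $y_j$ and $z_j$ as words of length two and three, and we write $x_j$ also for the variable $X_j$. All words used below have length at most $|S|+4k$. We proceed in five steps.

\begin{enumerate}
\item[{\bf A1.}] $S'$ is squarefree and $1_G\notin\supp(S')$.
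\end{enumerate}

{\it Proof of {\bf A1.}} Each of the $2k$ new terms contains a variable exactly once, so it differs from $1_G$ and from the terms of $S$. Let $a$ and $b$ be two different ones among these $2k$ words. If $k=2$ and $\{a,b\}=\{y_j,z_{j+1}\}$, then their values differ, because $z_{j+1}=y_jg_{j+1}$ and $g_{j+1}\ne1_G$. In all other cases, some variable occurs in $ab^{-1}$ exactly once, or exactly twice with the same exponent. Then the values differ by genericity.\qed\,({\bf A1})

\smallskip
For a subsequence $T$ of $S'$, we put $d_j(T)=\mathsf v_{y_j}(T)-\mathsf v_{z_j}(T)\in\{-1,0,1\}$.

\begin{enumerate}
\item[{\bf A2.}] If $T$ is a product-one subsequence of $S'$ and $d_{j-1}(T)\ne d_j(T)$, then $T$ contains exactly three of the terms $y_{j-1},z_{j-1},y_j,z_j$.
\end{enumerate}

{\it Proof of {\bf A2.}} The variable $x_j$ occurs once in each of these four terms, with exponents $1,-1,-1,1$, and in no other term. In an ordering of $T$ with product $1_G$, its exponents add up to $d_{j-1}(T)-d_j(T)\ne0$. This rules out zero or four occurrences, and genericity rules out one or two.\qed\,({\bf A2})

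\begin{enumerate}
\item[{\bf A3.}] Let $J\subsetneq[1,k]$ and let $S_0$ be a subsequence of $S$ containing no $g_j$ with $j\in J$. If $S_0$ together with all $y_j$ and $z_j$, for $j\in J$, is product-one, then so is $S_0$ together with all $g_j$, for $j\in J$.
\end{enumerate}

{\it Proof of {\bf A3.}} We use induction on $|J|$, the case $J=\emptyset$ being clear. Let $J\ne\emptyset$, and choose $j\in J$ with $j+1\notin J$. By \eqref{split}, there is a relation
\[
1_G=y_j\,u\,z_j\,v=x_j^{-1}x_{j+1}\,u\,x_{j+1}^{-1}x_jg_j\,v\,,
\]
where $u$ and $v$ are products that together use each of the other terms once. None of those terms involves $x_{j+1}$. By genericity $u$ is central, whence $ug_jv=1_G$. Now the induction hypothesis applies to $J\setminus\{j\}$ and $S_0\bdot g_j$.\qed\,({\bf A3})

\begin{enumerate}
\item[{\bf A4.}] The numbers $\nu_\ell(S')$ are as asserted.
\end{enumerate}

{\it Proof of {\bf A4.}} Put $V=y_1\bdot\ldots\bdot y_k$ and $V'=R\bdot z_1\bdot\ldots\bdot z_k$. Clearly, $V\in\B(G)$. By {\bf (M1)} there are $r_j\in\pi(U_j\bdot g_j^{[-1]})$ with $g_jr_j=1_G$. Then $z_jr_j=y_j^{-1}$, whence $(z_kr_k)\cdots(z_1r_1)=1_G$ and $V'\in\B(G)$. So $V\bdot V'$ is a decomposition of $S'$.

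Consider any decomposition of $S'$, and let $W$ be one of its blocks. Both $W$ and its complement are product-one, and they cannot both contain three out of four given terms. Since $d_j(S'\bdot W^{[-1]})=-d_j(W)$, it follows from {\bf A2} that $d_j(W)$ does not depend on $j$. We denote this value by $d(W)$. The sum of $d(W)$ over all blocks is zero.

Suppose first that $d(W)\ne0$ for some block. Then one block $W_1$ contains all $y_j$ and another block $W_2$ contains all $z_j$. Any further block would be a subsequence of $R$, so there is none by {\bf (M2)}. We have $W_1=V\bdot R_1$ with a subsequence $R_1$ of $R$. In an ordering of $W_1$ with product $1_G$, every variable occurs exactly twice. By genericity we can delete the variables one after the other, and we find that $R_1$ is product-one. Thus $R_1$ is trivial, and the decomposition is $V\bdot V'$. In particular, $V\bdot V'$ has no proper refinement, so it is a factorization of length two.

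Suppose now that $d(W)=0$ for all blocks. Then $y_j$ and $z_j$ lie in the same block for each $j$. Replacing each pair $y_j\bdot z_j$ by $g_j$, we get a partition of $S$, and we assert that it is a decomposition. This is clear if there is only one block. Otherwise every block contains at least one pair by {\bf (M2)}, so no block contains all pairs, and {\bf A3} applies. Conversely, every decomposition of $S$ arises in this way, because $y_jz_j=g_j$.

We have obtained a bijection between the decompositions of $S'$ other than $V\bdot V'$ and the decompositions of $S$. It preserves the number of blocks and the refinement order. The only decomposition properly refined by $V\bdot V'$ is the one with a single block, and since $k\ge2$, this is a factorization neither for $S$ nor for $S'$. So the bijection matches factorizations with factorizations.\qed\,({\bf A4})

\begin{enumerate}
\item[{\bf A5.}] $S'$ is $k$-marked, with marks $y_1,z_2,\ldots,z_k$.
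\end{enumerate}

{\it Proof of {\bf A5.}} For {\bf (M1)}, replace $g_j$ by $y_j\bdot z_j$ in $U_j$. For {\bf (M2)}, let $T$ be a product-one subsequence of $R\bdot z_1\bdot y_2\bdot\ldots\bdot y_k$. It contains at most one term from each pair $y_j\bdot z_j$. Hence $d_j(T)$ does not depend on $j$ by {\bf A2}, and it vanishes because $d_1(T)\le0\le d_2(T)$. So $T$ is a subsequence of $R$, and therefore trivial.
\end{proof}

From now on, $L\subset\N_{\ge2}$ is a finite non-empty set, $f\colon L\to\N$ is a map, and
\begin{equation}\label{parameters}
n=\max L\,,\qquad s=\sum_{\ell\in L}f(\ell)\,,\qquad t=n+s\ge3\,.
\end{equation}

\begin{proposition}\label{4.4}
If $G$ is $t^{7t^2}$-spread, then there is a squarefree $S\in\B(G)$ with $\mathsf L(S)=L$ and $\nu_\ell(S)=f(\ell)$ for all $\ell\in L$.
\end{proposition}

\begin{proof}
Let $\ell_1\ge\ldots\ge\ell_s$ be the list in which each $\ell\in L$ appears $f(\ell)$ times, and put $\ell_{s+1}=2$. We start with the trivial sequence and apply Lemma~\ref{4.2} exactly $\ell_1-\ell_2+2$ times. Then, for $i=2,\ldots,s$ in turn, we apply Lemma~\ref{4.3} once and afterwards Lemma~\ref{4.2} exactly $\ell_i-\ell_{i+1}$ times. The initial factorization ends up with length $\ell_1$, and the one created in round $i$ ends up with length $\ell_i$. There are no others.

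It remains to supply the generic tuples. Lemma~\ref{4.2} is used $n$ times and Lemma~\ref{4.3} is used $s-1$ times. So we always have at most $n\le t-1$ marks, and all sequences have length at most $n(s+1)\le(t+1)^2/4\le t^2/2$. Thus we need Lemma~\ref{4.1} only for $k\le t-1$, $|E|\le t^2/2$, and $\lambda\le2t^2$. For these values, $k(2k+2|E|+1)^\lambda<t\,(t^3)^{2t^2}\le t^{7t^2}$.
\end{proof}

Elementary abelian $2$-groups are not $2$-spread, so they need a variant of the construction.

\begin{lemma}\label{4.5}
If $G$ is an elementary abelian $2$-group of rank $t^2$, then there is a squarefree $S\in\B(G)$ with $\mathsf L(S)=L$ and $\nu_\ell(S)\ge f(\ell)$ for all $\ell\in L$.
\end{lemma}

\begin{proof}
We follow the schedule of Proposition~\ref{4.4}, working with squarefree sequences $S\in\B(G)$ with $1_G\notin\supp(S)$ and with marks that satisfy only {\bf (M2)}. Here ``independent'' means linearly independent modulo $\langle\supp(S)\rangle$.

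In place of Lemma~\ref{4.2}, we multiply $S$ by $x\bdot x'\bdot(xx')$ with independent $x,x'$, and we mark $x$. This adjoins one atom to every factorization and preserves {\bf (M2)}. At the very first step we mark $x'$ as well. Then, whenever the second operation is due, $S$ has $k\ge3$ marks $g_1,\ldots,g_k$ and is not an atom.

In place of Lemma~\ref{4.3}, we choose independent $y_1,\ldots,y_{k-1}$, put $y_k=y_1\cdots y_{k-1}$ and $z_j=y_jg_j$, and let $S'=R\bdot y_1\bdot z_1\bdot\ldots\bdot y_k\bdot z_k$. Since $k\ge3$, this sequence is squarefree. By independence, a product-one subsequence of $S'$ either contains both or neither of the terms in each pair $y_j\bdot z_j$, or it contains exactly one term from each pair. The decompositions having only blocks of the first kind correspond to the decompositions of $S$, as before. A decomposition with a block of the second kind has exactly two such blocks, and by {\bf (M2)} it has no other block. So it has no proper refinement, and it is a factorization of length two. One such decomposition has the block $y_1\bdot\ldots\bdot y_k$. Hence $\nu_2(S')>\nu_2(S)$ and $\nu_\ell(S')=\nu_\ell(S)$ for $\ell\ne2$. We mark the $k+1$ terms $y_1,z_1,\ldots,z_k$. The unmarked part $R\bdot y_2\bdot\ldots\bdot y_k$ is product-one free.

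There are never more than $n+s=t$ marks. So at most $2n+(s-1)t\le t^2$ independent elements are used altogether.
\end{proof}

\begin{lemma}\label{4.6}
Let $m\in\N$, let $b=(m!)^m$, and let $G$ be a group whose abelian subgroups all have order at most $m$.
\begin{enumerate}
\item Every finite subgroup of $G$ has order at most $b$.
\item If $G$ is infinite, then it has a subgroup that is $q$-spread for every $q\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $P$ be a Sylow subgroup of a finite subgroup $K$, and let $A$ be a maximal abelian normal subgroup of $P$. Then $C_P(A)=A$ by \cite[5.2.3]{Ro96}, whence $|P|\le|A|\,|\mathrm{Aut}(A)|\le m!$. Since all prime divisors of $|K|$ are at most $m$, we get $|K|\le b$.

\smallskip
2. Among the abelian subgroups $A$ for which $K=C_G(A)$ is infinite, choose one of maximal order (the trivial subgroup is a candidate). For $u\in K\setminus A$, the group $\langle A,u\rangle$ is abelian and larger than $A$. So $C_K(u)=C_G(\langle A,u\rangle)$ is finite, and 1.\ yields
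\begin{equation}\label{small}
|C_K(u)|\le b\qquad\text{for all }u\in K\setminus A\,.
\end{equation}
In particular, $Z(K)=A$.

Next we show that the infinite torsion group $K/A$ has no element of order two. Assume that $hA$ is such an element. The preimage of its centralizer is $\{x\in K\colon xhx^{-1}\in hA\}$. This is a union of at most $|A|$ cosets of $C_K(h)$, and hence it is finite. By {\bf (G4)}, $K/A$ is locally finite. So it has a finite subgroup of order greater than $b$, whose preimage in $K$ contradicts 1.

Now consider the equations \eqref{equations} for the group $K$. By \eqref{small}, the third has at most $b$ solutions. The second is equivalent to $(xu)^2=vu$. If $vu\notin A$, then $xu\in C_K(vu)$, and if $vu\in A$, then $xu\in A$ by the previous paragraph. So it also has at most $b$ solutions. Therefore any set $Y\subset K$ with $|Y|=qb$ shows that $K$ is $q$-spread.
\end{proof}

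\begin{theorem}\label{4.7}
Let $L\subset\N_{\ge2}$ be finite and non-empty, let $f\colon L\to\N$ be a map, and let $t$ be as in \eqref{parameters}. Let $G$ be a group which is infinite or has an abelian subgroup of order at least $t^{8t^2}$. Then there is a squarefree $S\in\B(G)$ such that
\[
\mathsf L(S)=L\qquad\text{and}\qquad\nu_\ell(S)\ge f(\ell)\ \text{ for all }\ell\in L\,.
\]
If $G$ has no elementary abelian $2$-subgroup of rank $t^2$, then $S$ can be chosen with $\nu_\ell(S)=f(\ell)$ for all $\ell\in L$.
\end{theorem}

\begin{proof}
It suffices to find $S$ over a subgroup of $G$. By Lemma~\ref{4.5}, we may suppose that $G$ has no elementary abelian $2$-subgroup of rank $t^2$. Let $q=t^{7t^2}$. By Proposition~\ref{4.4}, it is enough to find a $q$-spread subgroup. We distinguish two cases.

\smallskip
\noindent
CASE 1: $G$ has an abelian subgroup $A$, finite or not, with at least $t^{8t^2}$ elements.

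The kernel of the squaring map on $A$ has fewer than $2^{t^2}\le t^{t^2}$ elements. So there is a set $Y\subset A$ of $q$ elements with pairwise distinct squares. For the group $A$, the first two equations in \eqref{equations} have at most one solution in $Y$, and the third does not occur. Thus $A$ is $q$-spread.

\smallskip
\noindent
CASE 2: All abelian subgroups of $G$ have fewer than $t^{8t^2}$ elements.

Then $G$ is infinite by assumption, and Lemma~\ref{4.6}.2 provides a $q$-spread subgroup.
\end{proof}

\begin{corollary}\label{4.8}
Let $G$ be a group.
\begin{enumerate}
\item If $G$ is infinite, then
\[
\mathcal L\big(\B(G)\big)=\big\{\{0\},\{1\}\big\}\cup\big\{L\subset\N_{\ge2}\colon L\text{ is finite and non-empty}\big\}\,.
\]
\item Let $n\ge2$ and $m=(2n)^{32n^2}$. If $G$ is abelian with $|G|\ge m$, or arbitrary with $|G|>(m!)^m$, then $\mathcal L(\B(G))$ contains every non-empty subset of $[2,n]$.
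\end{enumerate}
\end{corollary}

\begin{proof}
1. Every $S\in\B(G)$ satisfies $\emptyset\ne\mathsf L(S)\subset[0,|S|]$. The only sets of lengths that contain $0$ or $1$ are $\{0\}$ and $\{1\}$, and both occur. All remaining sets are realized by Theorem~\ref{4.7}.

2. For $L\subset[2,n]$ and $f=1$ we have $t\le2n$. So the claim follows from Theorem~\ref{4.7} and Lemma~\ref{4.6}.1.
\end{proof}

\begin{remark}\label{4.9}
The bound in Corollary~\ref{4.8}.2 has to be at least exponential in $n$. Indeed, for $n\ge3$, atoms over an elementary abelian $2$-group of rank $n-2$ have at most $n-1$ terms, so $\{2,n\}$ is not a set of lengths over this group.

The bound for arbitrary groups can be lowered by a theorem of Pyber \cite{Py97}, which states that, for an absolute constant $\varepsilon>0$, every finite group $G$ has an abelian subgroup of order at least $2^{\varepsilon\sqrt{\log|G|}}$. Together with Theorem~\ref{4.7}, it shows that $\log|G|\ge c\,n^4(\log n)^2$ is sufficient, where $c$ is an absolute constant.
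\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad79}
S.I.~Adian, \emph{The Burnside Problem and Identities in Groups}, Springer, 1979.

\bibitem{Cz-Do-Ge16}
K.~Cziszter, M.~Domokos, and A.~Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43 -- 95.

\bibitem{F-G-R-Z24}
F.~Fabsits, A.~Geroldinger, A.~Reinhart, and Q.~Zhong, \emph{On monoids of plus-minus weighted zero-sum sequences: the isomorphism problem and the characterization problem}, arXiv:2304.14777.

\bibitem{Fa-Zh23}
V.~Fadinger and Q.~Zhong, \emph{On product-one sequences over subsets of groups}, Period. Math. Hungar. \textbf{86} (2023), 454 -- 494.

\bibitem{G-G-O-Z22}
A.~Geroldinger, D.J.~Grynkiewicz, J.S.~Oh, and Q.~Zhong, \emph{On product-one sequences over dihedral groups}, arXiv:1910.12484.

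\bibitem{Ge-HK06}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Ge-Ka24}
A.~Geroldinger and F.~Kainrath, \emph{On sets of lengths in monoids of plus-minus weighted zero-sum sequences over abelian groups}, arXiv:2404.17258.

\bibitem{Ge-Oh25}
A.~Geroldinger and J.S.~Oh, \emph{On the isomorphism problem for monoids of product-one sequences}, arXiv:2304.01459.

\bibitem{Ge-Sc-Zh17}
A.~Geroldinger, W.A.~Schmid, and Q.~Zhong, \emph{Systems of sets of lengths: transfer Krull monoids versus weakly Krull monoids}, in Rings, Polynomials, and Modules, Springer, 2017, 191 -- 235.

\bibitem{Ka99}
F.~Kainrath, \emph{Factorization in Krull monoids with infinite class group}, Colloq. Math. \textbf{80} (1999), 23 -- 30.

\bibitem{Ne54}
B.H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236 -- 248.

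\bibitem{Oh20}
J.S.~Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020), 409 -- 433.

\bibitem{Oh26}
J.S.~Oh, \emph{The catenary degree of monoids of product-one sequences}, arXiv:2608.01500.

\bibitem{Oh-Ya26}
J.S.~Oh and D.~Yazdonov, \emph{On algebraic and arithmetic properties of monoids of product-$K$ sequences}, arXiv:2607.03020.

\bibitem{Ol91}
A.Yu.~Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, 1991.

\bibitem{Py97}
L.~Pyber, \emph{How abelian is a finite group?}, in The Mathematics of Paul Erd\H{o}s I, Springer, 1997, 372 -- 384.

\bibitem{Ro96}
D.J.S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Sh72}
V.P.~Shunkov, \emph{On periodic groups with an almost regular involution}, Algebra and Logic \textbf{11} (1972), 260 -- 272.

\end{thebibliography}
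\end{document}
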